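\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\bg}{\overline g}
\newcommand{\FP}{\underset{\epsilon\to0}{\mathrm{FP}}\;}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Renormalized Volume and its Variations for Stationary Varifolds in Poincar\'e-Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

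\begin{document}
\maketitle

\begin{abstract}
\noindent We show that a stationary integral $m$-varifold in a Poincar\'e-Einstein manifold has finite integer multiplicity at infinity whenever it is asymptotic to a closed $C^{1,\alpha}$ submanifold $\gamma^{m-1}$. It has a renormalized volume if $\gamma$ is also of class $H^\beta$, where $\beta\ge\frac{m+1}2$ for $m$ even and $\beta>\frac{m+1}2$ for $m$ odd. Both ranges are optimal. For these boundaries we prove the first variation formula in any codimension and multiplicity. In multiplicity one, renormalized volume is smooth along families, with no mass, nondegeneracy or growth hypothesis, and we compute its second variation. This extends the variational formulae of Marx-Kuo \cite{MK} and corrects the second of them.
\end{abstract}

\section{Introduction}
Let $Y^m$ be a minimal submanifold of the half-space $\HH^{n+1}=\{(y,x)\in\mathbb R^n\times\mathbb R^+\}$, with metric $g=x^{-2}(dx^2+|dy|^2)$, which meets $\{x=0\}$ along a closed submanifold $\gamma^{m-1}$. Its volume is infinite. If $Y$ is regular enough at $\gamma$, then
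\begin{equation}\label{Had}
\mathrm{Vol}(Y\cap\{x>\eps\})=\sum_{0\le2j<m-1}a_{2j}\,\eps^{2j+1-m}+a_{\log}\log\frac1\eps+\RV(Y)+o(1),
\end{equation}
where $a_{\log}=0$ for $m$ even. The finite part $\RV(Y)$ is the \textbf{renormalized volume}. The same definition applies in a Poincar\'e-Einstein (PE) manifold $M^{n+1}$, once a special boundary defining function $x$ is fixed.

We ask what has to be assumed for \eqref{Had} to hold and for $\RV$ to be differentiable. For \eqref{Had}, nothing has to be assumed about $Y$ beyond stationarity, and $\gamma$ needs about half of the derivatives that are usually required.

\subsection{Background}
Graham and Witten \cite{GW} derived \eqref{Had} for submanifolds that have an asymptotic expansion at $\gamma$; see also Graham and Reichert \cite{GR}. Alexakis and Mazzeo \cite{AM} studied the first two variations for surfaces in hyperbolic $3$-manifolds. The closest work to ours is that of Marx-Kuo \cite{MK}, who treats all dimensions and codimensions. There $\gamma$ is $C^{m+1,\alpha}$, $Y$ is embedded and graphical near $\gamma$, the mass ratios of its blow-ups are assumed to tend to $1$, the Jacobi operator is nondegenerate, and the variation field is bounded. Weakening the mass assumption is left open there. For surfaces in $\HH^{n+1}$ that are $C^{4,\alpha}$ up to the boundary, Gursky, Nguyen and Tyrrell \cite{GNT} made the first variation explicit in any codimension.

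Regularity at infinity is known for minimizers: see Hardt and Lin \cite{HL} for hypersurfaces, Lin \cite{Lin} for chains mod $2$, and Jiang and Xie \cite{JX1,JX2} for currents in $\HH^{n+1}$ that project with multiplicity one. The paper \cite{JX2} removes a mass growth hypothesis by means of the doubling theorem of Colding and Minicozzi \cite{CM}. Our mass bound uses a device from \cite{CM} as well. The comparison of two minimal hypersurfaces with the same regular boundary appears in Yao \cite{Yao}.

For rough boundaries, Bishop \cite{Bi} proved that the planar curves bounding minimal surfaces of finite renormalized area in $\HH^3$ are the Weil-Petersson curves, whose arclength parametrization lies in $H^{3/2}$. We know of no earlier result at this level of regularity for $m\ge3$.

\subsection{Statement of Results}
Let $2\le m\le n$ and $0<\alpha\le\frac12$. We write a closed embedded $C^{1,\alpha}$ submanifold $\gamma^{m-1}\subseteq\p M$ as the normal graph of a section $\psi$ over a nearby smooth submanifold $\gamma_*$. We call $\gamma$ \textbf{admissible} if $\psi\in C^{1,\alpha}\cap H^\beta$, where
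\[
\boxed{\ \beta\ge\tfrac{m+1}2\quad(m\text{ even}),\qquad\beta>\tfrac{m+1}2\quad(m\text{ odd}).\ }
\]
When $\beta>\frac{m+1}2$, the H\"older condition holds for some $\alpha$ by Sobolev embedding. A varifold $V$ in $M$ is \emph{asymptotic to $\gamma$} if the closure of its support meets $\p M$ only in points of $\gamma$. For varifolds, the left side of \eqref{Had} means $\|V\|(\{x>\eps\})$.

\begin{theorem}\label{ThmA}
Let $V$ be a stationary integral $m$-varifold in $M$, asymptotic to a $C^{1,\alpha}$ submanifold $\gamma$.
\begin{enumerate}
\item There is a locally constant $Q:\gamma\to\{0,1,2,\dots\}$ such that the blow-ups of $V$ along $\gamma$ converge to a totally geodesic $\HH^m$ with multiplicity $Q$.
\item Near a component with $Q=0$, $V$ vanishes. Near a component with $Q=1$, $V$ is the graph of a section $u(s,x)$ over $\gamma_*\times(0,\rho]$ which is $C^{1,\alpha}$ up to $x=0$. Conversely, any minimal graph over this cylinder, counted once, has $Q=1$.
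\item If $\gamma$ is admissible, then \eqref{Had} holds.
\item The range of $\beta$ is optimal. Let $1<\beta<\frac{m+1}2$ with $m$ even, or $\beta=\frac{m+1}2$ with $m$ odd, and let $\gamma_*$ be connected. For a Baire generic small $\psi$ in the closure of $C^\infty$ in $C^\beta$, \eqref{Had} fails for every $V$ with $Q\ge1$.
\end{enumerate}
\end{theorem}

By (2), the mass assumption of \cite{MK} follows from the other hypotheses made there. In $\HH^{n+1}$ every $\gamma$ bounds some $V$ with $Q\ge1$ \cite{An,Lin}, so (4) gives actual counterexamples.

A \textbf{family} $\{V_t\}_{|t|\le1}$ is given in one of two ways. Either $V_t$ is the image of a minimal immersion $F_t:Y\to M$, with $F$ smooth and proper on $[-1,1]\times Y$, or the $V_t=(F_t)_\#V_0$ are stationary integral varifolds and $F_t$ is a smooth isotopy of the open manifold $M$. We require that $V_t$ be asymptotic to an admissible $\gamma_t$, with $t\mapsto\psi_t$ smooth into $C^{1,\alpha}\cap H^\beta$. We do not require that $F_t$ extend to the boundary.

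Dots denote $t$-derivatives. For a graph with volume form $x^{-m}L\,ds\,dx$, let $P=\p L/\p u_x$ be the momentum. We write $u_j$ and $P_j$ for the coefficients of $x^j$ in $u$ and $P$.

\begin{theorem}\label{ThmB}
Along a family, $Q$ does not depend on $t$.
\begin{enumerate}
\item If $Q\equiv1$, then $\RV(V_t)$ is a $C^\infty$ function of $t$ and
\begin{equation}\label{First}
\boxed{\ \frac d{dt}\RV(V_t)=-\cN_{V_t}(\dot\psi_t),\ }
\end{equation}
where $\cN_V$ is a bounded linear functional determined by $V$ near infinity. For $m$ even and $\phi$ smooth, $\cN_V(\phi)$ is the finite part of $\eps^{-m}\int\langle P(s,\eps),\phi(s)\rangle\,ds$ as $\eps\to0$.
\item If in addition $\psi_t(s)$ is smooth in $(t,s)$, then for $m$ of either parity and all $i\ge0$,
\begin{equation}\label{All}
\frac{d^{i+1}}{dt^{i+1}}\RV(V_t)=-\sum_{0\le2j<m}\int_{\gamma_*}\p_t^i\langle P_{m-2j},\dot u_{2j}\rangle\,ds.
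\end{equation}
For $m$ even and $\gamma_*=\gamma_0=\gamma$, with mean curvature vector $H_\gamma$, this gives at $t=0$
\begin{equation}\label{Even}
\boxed{\begin{aligned}
\frac d{dt}\RV(V_t)&=-(m+1)\int_\gamma\langle u_{m+1},\dot\psi\rangle,\\
\frac{d^2}{dt^2}\RV(V_t)&=-(m+1)\int_\gamma\Big(\langle\dot u_{m+1},\dot\psi\rangle+\langle u_{m+1},\ddot\psi\rangle-\langle H_\gamma,\dot\psi\rangle\langle u_{m+1},\dot\psi\rangle\Big).
\end{aligned}}
\end{equation}
\item Let $Q$ be arbitrary, and suppose that the normal part of $\dot F_t$ along $V_t$ is uniformly bounded in the metric $x^2g$. Then $\RV(V_t)$ is $C^1$ and \eqref{First} holds, with $\cN_V$ given by \eqref{NV}.
\end{enumerate}
\end{theorem}

\begin{remark}
The second formula in \eqref{Even} differs from the one in \cite{MK}, whose arXiv version we refer to throughout. In \S\ref{Codim1} we give an example on which the two disagree. It also disproves the relation $\langle u_2,u_{n+1}\rangle_{L^2(\gamma)}=0$ deduced there.
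\end{remark}

\begin{remark}
We do not prove that every individual non-admissible $\gamma$ violates \eqref{Had}, and we do not treat $H^{(m+1)/2}$ boundaries that lie in no $C^{1,\alpha}$. So we do not obtain the full analogue of Bishop's characterization. We also prove no second variation formula for $Q\ge2$.
\end{remark}

\subsection{Outline of Proofs}
\begin{itemize}
\item In \S\ref{Ends} we construct an exactly minimal graph $\Sigma$ with boundary $\gamma$ in a thin collar.
\item In \S\ref{Finite} we expand its volume. For admissible $\gamma$ the volume form need not have a pointwise expansion of the required length. We use the equation to trade $x$-derivatives for tangential ones, and then integrate by parts along $\gamma$.
\item In \S\ref{Varifolds} we show that $V$ lies within distance $O(x^m)$ of $\Sigma$, and that its mass differs from that of $Q\Sigma$ by a convergent amount.
\item In \S\ref{Variations} we prove the variational formulae, in \S\ref{Sharp} the optimality of $\beta$, and in \S\ref{Codim1} we specialize to hypersurfaces.
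\end{itemize}

\section{Preliminaries}
\subsection{The ambient metric}
Near $\p M$ we have $g=x^{-2}\bg$ with $\bg=dx^2+k_x$. We use only that
\begin{equation}\label{metric}
k_x=\sum_{0\le2j<m}k_{2j}x^{2j}+O(x^{m-1/2}),
\end{equation}
where the $k_{2j}$ are smooth and the bound is stable under $x\p_x$ and tangential derivatives. For a PE metric with smooth conformal infinity, $k_x$ is polyhomogeneous and even modulo $O(x^n\log x)$ \cite{FG,CDLS}, so \eqref{metric} holds. The half-space model is also allowed, since there $\spt V$ lies in the convex hull of $\gamma$.

\subsection{Minimal graphs}
We identify a neighborhood of $\gamma_*$ with part of $N\gamma_*$ by the normal exponential map of $k_0$, and keep all graphs in a fixed compact part of it. For sections, $\nabla$ is the normal connection along $\gamma_*$ and $D=(\nabla,\p_x)$. The graph of $u$ is minimal when its $\bg$-mean curvature equals $-\frac mx\p_x^\perp$. Since $\p_x+u_x$ is tangent to the graph, this reads
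\begin{equation}\label{MSE}
\mathcal M(u):=h^{ab}(s,x,u,Du)D_aD_bu-\frac mxu_x+B(s,x,u,Du)=0,
\end{equation}
where $h$ is the metric induced by $\bg$ and $B$ collects the Christoffel symbols.

We have $L=J\sqrt{1+|u_x^\perp|^2}$. Here $J\,ds$ is the area element of the slice at height $x$ and $\perp$ is the projection normal to that slice, both for $k_x$. At $(x,u,Du)=(0,\psi,(\nabla\psi,0))$ set
\[
G:=L_{u_xu_x}=J\,k_0(\cdot^\perp,\cdot^\perp),\qquad\mathsf A:=L_{\nabla u\nabla u}.
\]
Then $G$ is positive definite, $\mathsf A$ satisfies the strict Legendre-Hadamard condition, and $L_{u_x\nabla u}=0$ there.

We use $v=(u,\nabla u,P)$ as the unknown. A \emph{coefficient} is a bundle-valued function $F(s,x,v)$ that differs from a smooth function of $(s,x^2,v)$ by $O(x^{m-1/2})$, the bound being stable under $x\p_x,\p_s,\p_v$. We call it \emph{even} or \emph{odd} according to its parity in $P$. The Euler-Lagrange equation becomes
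\begin{equation}\label{Ham}
\p_x(u,\nabla u)=(\mathcal H,\nabla\mathcal H),\qquad\p_xP-\frac mxP=Z:=L_u-\dv L_{\nabla u},
\end{equation}
where $\mathcal H$ is an odd coefficient and $L_u,L_{\nabla u}$ are even coefficients, all evaluated on $v$.

\subsection{A Hardy inequality}\label{Hardy}
A solution of $(x\p_x-c)f=h$ on $(0,\rho]$ is
\[
f(x)=(x/\rho)^cf(\rho)-\int_1^{\rho/x}\sigma^{-c-1}h(\sigma x)\,d\sigma.
\]
By Minkowski's inequality, the integral operator is bounded on $L^p(x^adx)$ for $c\ge0$, $a\ge0$, $1\le p<\infty$. It is also bounded on $C^\delta[0,\rho]$ for $c\ge1$ and $0<\delta<1$, as one sees by extending $h$ by the constant $h(\rho)$. Both facts hold for Banach space valued functions.

\subsection{Varifolds}
For an $m$-plane $S$, let $\nabla^Sf$ be the projection of the $g$-gradient to $S$, and let $\Delta_Sf$ be the trace of the $g$-Hessian over $S$. Stationarity means that $\int\dv_SX\,dV=0$ for compactly supported $X$. We use the monotonicity formula and Allard's compactness and regularity theorems \cite{Al}. Thus locally bounded mass gives a stationary integral limit, and convergence to a smooth limit of multiplicity one is smooth.

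We also use the maximum principle (cf.\ \cite{Wh}): \emph{if $f|_{\spt V}$ has a local maximum at $p$, then $\Delta_Sf\le0$ for some $S\subseteq\ker df_p$.} Indeed, otherwise $h=e^{Nf}-\dist(\cdot,p)^4$ has $\Delta_Sh>0$ near $p$ for all $S$ when $N$ is large. The field $(h-h(p)+\eta)_+^2\nabla h$ with $\eta$ small then contradicts stationarity.

\section{Graphical Ends and their Expansion}\label{Ends}
Let $C_0^{j,\alpha}$ be the H\"older spaces of the metric $x^{-2}(dx^2+ds^2)$ on $\gamma_*\times(0,\rho]$, and put
\[
\cX=x^{1+\alpha}C_0^{2,\alpha},\qquad\cY=x^{\alpha-1}C_0^{0,\alpha},\qquad E\psi=e^{x^2\Delta}\psi,
\]
where $\Delta$ is the connection Laplacian on $N\gamma_*$. By the usual heat semigroup estimates, $D^2E\psi$ and $x^{-1}\p_xE\psi$ are bounded in $\cY$ by $C\|\psi\|_{C^{1,\alpha}}$.

\begin{proposition}\label{IFT}
Let $\psi$ range over a bounded open set in $C^{1,\alpha}$. For every large $R$ and all $\rho\le\rho_0(R)$, the solutions $u=E\psi+w$ of \eqref{MSE} with $\|w\|_\cX<R$ have the following properties.
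\begin{enumerate}
\item There is one with $w|_{x=\rho}=0$. We call its graph the \emph{model end} $\Sigma$.
\item Each is determined by its data $(\psi,f)$, where $f=u|_{x=\rho}$. The set of data is open in $C^{1,\alpha}\times C^{2,\alpha}$, and $w\in\cX$ is a smooth function on it.
\item If $\psi$ and $f$ are smooth, then $\nabla^jw\in\cX$ for all $j$, with smooth dependence on any parameters in the data.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal L=\p_x^2-\frac mx\p_x+h_\psi^{ab}\nabla_a\nabla_b$, where $h_\psi$ is the induced metric of $\gamma$. Where $w\ne0$ we have $\mathcal L|w|\ge-|\mathcal Lw|$. Also
\[
\mathcal Lx^{1+\alpha}=-(1+\alpha)(m-\alpha)x^{\alpha-1}.
\]
As in \cite{GL}, solve the Dirichlet problem on $\{\eps\le x\le\rho\}$, apply this barrier and the rescaled Schauder estimates, and let $\eps\to0$. This shows that $w\mapsto(\mathcal Lw,w|_{x=\rho})$ is an isomorphism from $\cX$ to the product of $\cY$ and the trace space with its quotient norm. The inverse is bounded independently of $\rho$.

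On the ball $\|w\|_\cX\le2R$ we have $Du-(\nabla\psi,0)=O(x^\alpha)$ and $D^2u=O(x^{\alpha-1})$ in $C_0^{0,\alpha}$. So the differential of the smooth map $w\mapsto\mathcal M(E\psi+w)$ is $\mathcal L+O_R(\rho^\alpha)$. Moreover $\|\mathcal M(E\psi)\|_\cY\le C$. The contraction principle and the implicit function theorem give (1) and (2).

For (3) we use the parameter trick of Angenent \cite{Ang}. Let $\Phi_\sigma$, $\sigma\in\mathbb R^N$, be a composition of flows of vector fields spanning $T\gamma_*$, lifted to $N\gamma_*$ by parallel transport. Then $\Phi_\sigma^*w$ solves the pulled back equation, whose coefficients and boundary values are smooth in $\sigma$. For small $\sigma$ it is the only solution in the ball of radius $2R$. Hence $\sigma\mapsto\Phi_\sigma^*w\in\cX$ is smooth, and we differentiate at $\sigma=0$.
\end{proof}

When $f$ is smooth, rescaled elliptic estimates give
\begin{equation}\label{ubounds}
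|Du-(\nabla\psi,0)|\le Cx^\alpha,\qquad|D^ju|\le C_jx^{1+\alpha-j}\quad(j\ge2),
\end{equation}
and the corresponding bounds for derivatives in parameters. In particular $Du$ is $C^\alpha$ up to $x=0$. For smooth data we recover the expansion of \cite{GW,MK} in the form that we need.

\begin{lemma}\label{Expansion}
If $\psi$ and $f$ are smooth, then
\begin{align*}
u&=\sum_{0\le2j\le m}u_{2j}x^{2j}+Ux^{m+1}\log x+u_{m+1}x^{m+1}+O(x^{m+1+\alpha}),\\
P&=\sum_{j\text{ odd},\ j<m}P_jx^j+P_{\log}x^m\log x+P_mx^m+O(x^{m+\alpha}),
\end{align*}
smoothly in $s$ and in parameters. All coefficients other than $u_{m+1}$ and $P_m$ are differential expressions in $\psi$, and so is $P_m-(m+1)Gu_{m+1}$. If $m$ is even, then $U=P_{\log}=0$ and $P_m=(m+1)Gu_{m+1}$.
\end{lemma}
\begin{proof}
Regard $v$ as a function of $x$ with values in $C^\infty(\gamma_*)$. It is $C^\alpha$ by Proposition \ref{IFT}(3). If it is $C^{r-1,\alpha}$ with $r\le m-1$, then so is $Z$. By \eqref{Ham},
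\[
(x\p_x-(m-r))\,\p_x^{r-1}(P/x)=\p_x^{r-1}Z.
\]
So $P/x\in C^{r-1,\alpha}$ by \S\ref{Hardy}, and $v\in C^{r,\alpha}$. Thus $v,Z\in C^{m-1,\alpha}$. Integrating \eqref{Ham} gives an expansion of $P$ with
\[
P_0=0,\qquad(j-m)P_j=Z_{j-1}\quad(1\le j<m),\qquad P_{\log}=Z_{m-1}.
\]
Next, $u_x=\mathcal H$ is the product of $P$ and an even coefficient whose value at $x=0$ is $G^{-1}$. This gives the expansion of $u$ and closes the recursion. By induction on the order, $u$ and $Z$ are even in $x$ and $P$ is odd in $x$ through order $m-1$. The remaining claims follow.
\end{proof}

\section{Finite Parts for Admissible Boundaries}\label{Finite}
Decreasing $\alpha$ and $\beta$, we may assume that $\psi$ lies in the closure $\cB$ of the smooth sections in $C^{1,\alpha}\cap H^\beta$, and that
\[
\beta=\tfrac{m+1}2,\ \ a:=0\quad(m\text{ even}),\qquad\beta=\tfrac{m+1}2+\delta,\ \ a:=1-2\delta,\ \ 0<\delta\le\alpha\quad(m\text{ odd}).
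\]
Put $l=\lfloor m/2\rfloor$ and $K=\lceil m/2\rceil$. In this section $u$ is a solution as in Proposition \ref{IFT} whose data $(\psi,f)\in\cB\times C^\infty$ depend smoothly on finitely many parameters $t$. All bounds depend only on bounds for the data and their $t$-derivatives.

\begin{proposition}\label{FPprop}
For every even coefficient $F$,
\[
I(x):=\int_{\gamma_*}F(s,x,v)\,ds=\sum_{0\le2j<m}I_{2j}x^{2j}+R(x),\qquad x^{-m}R\in L^1(0,\rho).
\]
The numbers $I_{2j}$ and the function $x^{-m}R\in L^1$ depend smoothly on $t$.
\end{proposition}

\subsection{Tangential derivatives}
Let $\|\cdot\|_a$ be the norm of $L^2(x^a\,ds\,dx)$. Since $\beta=K+\frac{1-a}2$, the spectral theorem gives $\|\nabla^KDE\psi\|_a\le C\|\psi\|_{H^\beta}$.

\begin{lemma}\label{Energy}
For every $i$, the quantity $X_i:=\sum_{j\le K}\|\nabla^j\p_t^iDu\|_a$ is bounded.
\end{lemma}
\begin{proof}
By approximation and Fatou's lemma we may take $\psi$ smooth. Then $X_i<\infty$ by Proposition \ref{IFT}(3). We argue by induction on $i$. The section $z=(\p_t^ju,\p_t^jDu)_{j\le i}$ is bounded in $C^\alpha$. On each slice, apply the Gagliardo-Nirenberg inequality to the difference of $z$ and a mollification of $z$, which is small in $L^\infty$. For every $\eta>0$ this gives
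\[
\|\nabla^jz\|_{L^{2K/j}}\le\eta\|z\|_{H^K}^{j/K}+C_\eta\qquad(0<j<K).
\]
By H\"older's inequality, any product of derivatives of $z$, each of order less than $K$ and of total order at most $K$, has norm at most $\eta X_i+C_\eta$.

Let $\chi(x)$ equal $1$ near $0$ and vanish for $x\ge\rho'$. Apply $\p_t^i$ and a product $\nabla^K$ of $K$ tangential derivatives to the equation for $P$. For $w=\chi\nabla^K\p_t^i(u-E\psi)$ we obtain
\[
\Big(\p_x-\frac mx\Big)(Gw_x+h_0)+\dv(\mathsf A\nabla w+h_1)=h_2,
\]
where, on $\{x<\rho'\}$,
\[
\|h_0\|_a+\|h_1\|_a\le(\eta+C\rho'^\alpha)X_i+C_{\eta,\rho'},\qquad\|h_2\|_a\le CX_i+C_{\rho'}.
\]
The term $C\rho'^\alpha X_i$ comes from freezing the Hessian of $L$ at $x=0$. Terms supported where $\chi\ne1$ are bounded by \eqref{ubounds}.

Multiply by $-x^aw$ and integrate. There are no boundary terms, because $w=O(x^{1+\alpha})$. The principal terms are
\[
\int x^a\Big(G(w_x,w_x)+\frac{(m+a)(1-a)}2\,\frac{G(w,w)}{x^2}+\mathsf A(\nabla w,\nabla w)\Big).
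\]
Use G\aa rding's inequality on each slice, and absorb its zeroth order term into the middle term. For small $\rho'$ we get
\[
\|Dw\|_a+\|w/x\|_a\le C\big(\|h_0\|_a+\|h_1\|_a+\rho'\|h_2\|_a\big).
\]
Choosing $\eta$ and $\rho'$ small gives $X_i\le\frac12X_i+C$.
\end{proof}

For $m$ odd, Lemma \ref{Energy} and the Gagliardo-Nirenberg inequality bound $\|\nabla^lZ\|_a$ and $\|\nabla^{l+1}\mathcal H\|_a$. By \eqref{Ham} and \S\ref{Hardy} they also bound $\|\nabla^l\p_xv\|_a$, and similarly for fewer tangential derivatives. The Cauchy-Schwarz inequality in $x$ now gives the second of the following statements. The first is immediate from Lemma \ref{Energy}.
\begin{equation}\label{tang}
v\in L^2\big((0,\rho);H^l\big)\quad(m\text{ even}),\qquad v\in C^\delta\big([0,\rho];H^l\big)\quad(m\text{ odd}).
\end{equation}
The same holds for $\p_t^iv$.

\subsection{Normal derivatives}
For $0\le r\le2l$, let
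\[
\LL_r=L^{2l/r}(ds\,dx)\quad(m\text{ even}),\qquad\LL_r=C^\delta\big([0,\rho];L^{2l/r}(ds)\big)\quad(m\text{ odd}).
\]
Then $\LL_r\LL_{r'}\subseteq\LL_{r+r'}$. Let $\mathrm{Diff}^j$ denote the smooth differential operators on $\gamma_*$ of order at most $j$, and define
\[
\cW^r=\{f:\nabla^jf\in\LL_{r+j}\text{ for }0\le j\le l-r\}\quad(r\le l),\qquad\cW^r=\sum_{j=0}^{r-l}\mathrm{Diff}^j\,\LL_{r-j}\quad(r\ge l).
\]
Whenever the indices are at most $2l$,
\begin{equation}\label{prod}
\cW^r\subseteq\cW^{r+1},\qquad\nabla\cW^r\subseteq\cW^{r+1},\qquad\cW^r\cW^{r'}\subseteq\cW^{r+r'}.
\end{equation}
If $r,r'\le l$, the product rule follows from the Leibniz rule and H\"older's inequality. If $r>l$, take $f\in\LL_{r-j}$ and $h\in\cW^{r'}$, and write $h\nabla^jf$ as a sum of terms $\nabla^{j-i}(f\nabla^ih)$. Since $i\le r-l\le l-r'$, we have $f\nabla^ih\in\LL_{r+r'-(j-i)}$, as required.

Call $\p_x^j[F(v)]$ \emph{odd} if the coefficient $F$ has parity $(-1)^{j+1}$.

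\begin{lemma}\label{Trade}
Let $0\le r\le2l$ and let $F$ be a coefficient. Then $\p_x^r[F(v)]\in\cW^r$. If $r\ge1$ and $\p_x^{r-1}[F(v)]$ is odd, then also $x^{-1}\p_x^{r-1}[F(v)]\in\cW^r$.
\end{lemma}
\begin{proof}
For $r=0$, use \eqref{tang}, the $C^\alpha$ bound on $v$, the Gagliardo-Nirenberg inequality and the chain rule. Now assume the lemma below $r$.

We first treat the components of $v$. For $u$ and $\nabla u$, both claims follow from \eqref{Ham} and the inductive hypothesis for $\mathcal H$. Next let $\Theta=\p_x^{r-1}$ or, if $r\ge3$ is odd, $\Theta=x^{-1}\p_x^{r-2}$. Either operator is homogeneous of degree $1-r$, so
\[
(x\p_x-(m-r))\,\Theta(P/x)=\Theta Z\in\cW^r.
\]
Here $m-r\ge0$, and $m-r\ge1$ for $m$ odd. The integral operator of \S\ref{Hardy} commutes with tangential derivatives, so $\Theta(P/x)\in\cW^r$. Hence $\Theta\p_xP=\Theta(mP/x+Z)\in\cW^r$. This proves both claims for $P$.

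For general $F$, the derivative $\p_x^j[F(v)]$ is a sum of products
\[
(\p_x^{j_0}\p_v^qF)(s,x,v)\,\p_x^{j_1}v\cdots\p_x^{j_q}v,\qquad j_0+\dots+j_q=j.
\]
The first factor lies in $\cW^0$ if $j_0<m$. If $j_0=m$, then $m=2l$ and this factor is $O(x^{-1/2})$, so it lies in $\cW^{2l}$. Thus \eqref{prod} gives the first claim.

If the derivative is odd, each product has one of three features.
\begin{itemize}
\item Some $\p_x^{j_i}v$ is odd. We divide that factor by $x$.
\item $j_0$ is odd. Then $x^{-1}\p_x^{j_0}\p_v^qF\in\cW^{j_0+1}$, by the definition of a coefficient.
\item $\p_v^qF$ is odd in $P$. Then the first factor is an element of $\cW^0$ times $P$, and $P/x\in\cW^1$.
\end{itemize}
In each case division by $x$ raises the index by at most one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{FPprop}]
After integration by parts, the integral over $\gamma_*$ of an element of $\cW^{2l}$ lies in $L^1(dx)$ for $m$ even and in $C^\delta$ for $m$ odd. By Lemma \ref{Trade} this applies to $I^{(r)}$ for $r\le2l$, and to $x^{-1}I^{(r)}$ for odd $r<2l$. In particular these odd derivatives vanish at $0$.

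For $m$ odd, $I\in C^{m-1,\delta}$, so $R=O(x^{m-1+\delta})$. For $m$ even, Taylor's formula gives $|R(x)|\le x^{m-2}\int_0^x|I^{(m-1)}|$. Therefore
\[
\int_0^\rho x^{-m}|R|\,dx\le\int_0^\rho x^{-1}|I^{(m-1)}|\,dx<\infty.
\]
The vector $(v,\p_tv,\dots,\p_t^iv)$ solves a system of the form \eqref{Ham}, with parity taken in $(P,\dots,\p_t^iP)$, and it satisfies \eqref{tang}. So each $\p_t^iI$ has the same decomposition, with uniform bounds. Taylor's formula in $t$ gives the smooth dependence.
\end{proof}

\subsection{The variation of an end}
Taking $F=L$ shows that the graph of $u$ satisfies \eqref{Had}, and that its finite part $\mathcal F(\psi,f)$ is smooth in $t$.

\begin{proposition}\label{EndVar}
There is a bounded linear functional $\cN_u$ on $\cB$, determined by $u$ near $x=0$, such that
\begin{equation}\label{dF}
\frac d{dt}\mathcal F=\rho^{-m}\int\langle P(s,\rho),\dot f\rangle\,ds-\cN_u(\dot\psi).
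\end{equation}
For smooth data, $\cN_u(\dot\psi)=\sum_{0\le2j<m}\int\langle P_{m-2j},\dot u_{2j}\rangle\,ds$. For $m$ even, $\psi\in\cB$ and $\phi$ smooth, $\cN_u(\phi)=\FP\eps^{-m}\int\langle P(s,\eps),\phi\rangle\,ds$.
\end{proposition}
\begin{proof}
By \eqref{Ham},
\begin{equation}\label{flux}
\frac d{dt}\int_\eps^\rho\!\!\int x^{-m}L\,ds\,dx=\Big[x^{-m}\int\langle P,\dot u\rangle\,ds\Big]_{x=\eps}^{x=\rho}.
\end{equation}
Proposition \ref{FPprop} allows us to differentiate the expansion in $\eps$ term by term. So \eqref{dF} holds with $\cN_u=\FP\eps^{-m}\int\langle P,\dot u\rangle|_{x=\eps}\,ds$. By the bounds on first and second $t$-derivatives, this quantity is bounded and linear in $(\dot\psi,\dot f)$ and continuous in $\psi\in\cB$. For smooth data, Lemma \ref{Expansion} gives the stated sum, which does not involve $\dot f$. By density, $\cN_u$ never depends on $\dot f$.

For $\phi(s)$ smooth, \eqref{Ham} gives
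\[
\p_x\Big(x^{-m}\int\langle P,\phi\rangle\,ds\Big)=x^{-m}\int\big(L_u\phi+L_{\nabla u}\nabla\phi\big)\,ds.
\]
The integrand is an even coefficient. So the last finite part in the statement exists and is continuous in $\psi$. For $m$ even and $\psi$ smooth it equals $\int\langle P_m,\phi\rangle\,ds=\cN_u(\phi)$, and density finishes the proof.
\end{proof}

\section{Renormalized Volume of a Stationary Varifold}\label{Varifolds}
In this section $\gamma$ is only $C^{1,\alpha}$ and $\Sigma$ is its model end. Norms and gradients are those of $g$, and we work where $x$ is small. Constants depend only on $g$, on $\gamma_*$, on a bound for $\psi$, and on the mass of $V$ in a fixed compact set.

\subsection{Geometry near the model end}
Dilate the coordinates about $p\in\Sigma$ by $1/x(p)$. This is what we mean by a \emph{blow-up}. By \eqref{ubounds}, on balls of fixed radius the triple $(g,\Sigma,x/x(p))$ is then $O(x(p)^\alpha)$-close in every $C^j$ to the \emph{flat model}. This model consists of the half-space, a vertical $\HH^m$, and the height function. In particular, $\Sigma$ has an embedded tube of radius $1$ near infinity.

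For a point $\exp_pw$ of the tube, with $w\in N_p\Sigma$, put $\pi=p$ and $d=|w|$. Call $\ker d\pi$ vertical and its orthogonal complement horizontal. The \emph{tilt} $e$ of an $m$-plane $S$ is the Hilbert-Schmidt norm of the vertical projection restricted to $S$. It is comparable to the distance from $S$ to the horizontal plane. A unit vertical vector has component at most $e$ in $S$, and a unit horizontal vector has component at most $e$ in $S^\perp$. We claim that
\begin{equation}\label{Hessd}
\Delta_S(d^2/2)=\big(1+O(x^\alpha+d)\big)(e^2+md^2).
\end{equation}
In the flat model, the Hessian of $d^2/2$ has horizontal eigenvalue $d\tanh d$ and vertical eigenvalues $1$ and $d\coth d$, which gives \eqref{Hessd}. In general, regard the left side as a function of $(w,S)$. It equals $e^2$ at $w=0$. Its $w$-derivative at $(0,T_p\Sigma)$ is minus the mean curvature of $\Sigma$, which is zero. So its difference from the model function vanishes to second order at $(0,T_p\Sigma)$ and is $O(x^\alpha)$ in $C^2$. This proves the claim.

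Since $\nabla^2\log x=(d\log x)^2-g+O(x)$, we also have
\begin{equation}\label{Hessx}
\Delta_Sx^q=qx^q\big[(q+1)|\nabla^S\log x|^2-m+O(x)\big],\qquad0\le1-|\nabla^S\log x|^2\le C(e^2+d^2+x^{2\alpha}).
\end{equation}

\subsection{Maximum principle argument}
\begin{lemma}\label{Decay}
Near infinity, $\spt V$ lies in the tube and $d\le Cx^m$ on it.
\end{lemma}
\begin{proof}
Let $y_0\in\p M$ and let $r$ be the $k_0$-distance to $y_0$. Take $R<\min(\dist(y_0,\gamma),R_0)$, with $R_0$ a small constant, and put $\varphi=R^2-r^2-x^2$. The conformal change formula gives, on $\{\varphi\ge0\}$,
\[
\nabla^2(\varphi/x)=x^{-1}\overline\nabla^2\varphi-x^{-2}\varphi\,\overline\nabla^2x+(\varphi/x-\varphi_x)g=(\varphi/x)\,g+O(R^2).
\]
The set $\spt V\cap\{\varphi\ge0\}$ is compact. So the maximum principle gives
\begin{equation}\label{cap}
r^2+x^2\ge R^2(1-Cx)\quad\text{on }\spt V.
\end{equation}
Let $(y,x)\in\spt V$ with $x$ small, and let $\ell=\dist(y,\gamma)$. Taking $y_0=y$ gives $\ell\le2x$. Now fix $N>2$, and take $y_0$ at distance $Nx$ along the shortest geodesic from $\gamma$ to $y$, extended beyond $y$. Since $\gamma$ is $C^1$, we have $\dist(y_0,\gamma)=(1-o(1))Nx$ uniformly as $x\to0$. Then \eqref{cap} gives $\ell(2Nx-\ell)\le(1+o(1))x^2$. As $N$ is arbitrary, $\ell=o(x)$. Hence $d\to0$ uniformly on $\spt V$.

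Put $\kappa=\alpha/2$. We run the next argument twice, first with $\varphi=x$ and then with $\varphi=x^m-x^{m+\kappa}$. By \eqref{Hessx}, for some $c>0$ and all $S$,
\begin{equation}\label{super}
\Delta_S\varphi\le(m-1)\varphi,\qquad\text{respectively}\qquad\Delta_S\varphi\le(m-cx^\kappa)\varphi.
\end{equation}
Fix a small $x_1$ and let $\Lambda=1/\varphi(x_1)$. Suppose that $d-\Lambda\varphi$ is positive somewhere on $\spt V\cap\{x\le x_1\}$. Then it has a positive interior maximum. There we find $S$ with
\[
\Delta_Sd\le\Lambda\Delta_S\varphi,\qquad|\nabla^Sd|=\Lambda|\nabla^S\varphi|\le Cd.
\]
Since also $|\nabla^Sd|\le e$, \eqref{Hessd} gives
\[
d\,\Delta_Sd=\Delta_S(d^2/2)-|\nabla^Sd|^2\ge\big(m-C(x^\alpha+d)\big)d^2.
\]
As $d>\Lambda\varphi$, we conclude that $\Delta_S\varphi\ge(m-C(x^\alpha+d))\varphi$. The first time, this contradicts \eqref{super} because $d$ is small, so $d\le Cx$. The second time, it contradicts \eqref{super} because $d\le Cx$ and $\kappa<\alpha$.
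\end{proof}

\subsection{Mass and tilt}
\begin{lemma}\label{Mass}
On the shell $\Omega_r=\{r\le x\le2r\}$,
\[
\|V\|(\Omega_r)\le Cr^{1-m},\qquad\int_{\Omega_r}(d^2+e^2)\,dV\le Cr^{m+1},\qquad\int_{\Omega_r}(d+e)\,dV\le Cr.
\]
\end{lemma}
\begin{proof}
Following Colding and Minicozzi \cite{CM}, and \cite{JX2} in hyperbolic space, we make a Green's function subharmonic by adding a multiple of the squared height. By \eqref{Hessd}, \eqref{Hessx} and Lemma \ref{Decay}, on $\spt V$
\[
\Delta_S(x^{m-1}+x^{m-1+\kappa})\ge x^{m-1}(cx^\kappa-C_1e^2),\qquad\Delta_S(x^{m-1}d^2)\ge x^{m-1}(e^2-Cd^2).
\]
So $f=x^{m-1}(1+x^\kappa+(C_1+1)d^2)$ satisfies $\Delta_Sf\ge x^{m-1}e^2$ for $x\le x_1$, if $x_1$ is small.

Test stationarity with $\chi(x)\,\theta(r^{1-m}f)\nabla f$. Here $\chi=1$ for $x\le x_1/2$ and $\chi=0$ for $x\ge x_1$. The function $\theta$ is bounded, nondecreasing and zero near $0$, with $\theta,\theta'>0$ on $[1,2^m]$. All terms are nonnegative except the one containing $\chi'$, so
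\[
\int_{\Omega_r}x^{m-1}\big(e^2+|\nabla^S\log f|^2\big)\,dV\le C\|V\|(\{x_1/2\le x\le x_1\}).
\]
We have $\nabla\log f=(m-1)\nabla\log x+o(1)$. By \eqref{Hessx}, the bracket is therefore bounded below, which proves the mass bound.

Next test with $\chi^2\nabla(d^2/2)$, where $\chi$ is now a cutoff for $\Omega_r$. This gives $\int\chi^2e^2\,dV\le C\int|\nabla\chi|^2d^2\,dV$, and the second bound follows. The third follows by Cauchy-Schwarz.
\end{proof}

\subsection{The multiplicity}
Let $\mu=\pi_\#\|V\|$, a measure on $\Sigma$ near infinity.

\begin{lemma}\label{Mult}
There is a locally constant $Q\ge0$ on $\gamma_*$ such that, for all $f\in C_c^1(\Sigma\cap\{x<r\})$,
\[
\Big|\int f\,d\mu-\int_\Sigma Qf\,dA\Big|\le Cr\sup\big(|f|+x|\p_sf|\big).
\]
\end{lemma}
\begin{proof}
Let $X$ be a vector field on $\Sigma$ with compact support in $\{x<r\}$, and extend it by parallel transport along normal geodesics. Then $\dv_SX=(\dv_\Sigma X)\circ\pi+O(d+e)\|X\|_{C^1}$. Summing Lemma \ref{Mass} over dyadic shells gives
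\begin{equation}\label{divX}
\Big|\int\dv_\Sigma X\,d\mu\Big|\le Cr\|X\|_{C^1}.
\end{equation}
Write $dA=\omega\,ds\,dx$, where $\omega=x^{-m}L$. Let $\theta_\eps(x)=\theta(x/\eps)$ increase from $0$ to $1$ on $[\eps,2\eps]$, and define measures on $\gamma_*$ by
\[
\sigma_\eps(\varphi)=\int\varphi(s)\,\theta_\eps'(x)\,\omega^{-1}\,d\mu.
\]
They are bounded by Lemma \ref{Mass}. For a smooth vector field $W$ on $\gamma_*$, the field $X=\theta_\eps'\omega^{-1}W$ has $C^1$ norm $O(\eps^{m-2})$. So \eqref{divX} gives $\sigma_\eps(\dv W)=O(\eps^{m-1})$. Along a subsequence, $\sigma_\eps$ therefore converges to $Q\,ds$ with $Q$ locally constant.

Given $f$, put $b(s,x)=\int_x^rf\omega\,dx'$ and $X=-\theta_\eps\omega^{-1}b\,\p_x$. Since $\int_x^r x'^{-m}dx'\le x^{1-m}$, we have $\|X\|_{C^1}\le C\sup(|f|+x|\p_sf|)$. For small $\eps$,
\[
\dv_\Sigma X=f-\theta_\eps'\,\omega^{-1}b(s,0).
\]
Insert this in \eqref{divX} and pass to the limit.
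\end{proof}

\subsection{Proof of Theorem \ref{ThmA} (1)--(3)}
By Lemmas \ref{Decay} and \ref{Mult}, blow-ups of $V$ at points of $\Sigma$ tending to $\gamma$ have locally bounded mass. Any limit is a stationary integral varifold supported in $\HH^m$, with weight $Q\,dA$. So $Q$ is an integer, and (1) follows.

If $Q=0$, the monotonicity formula shows that $\spt V$ is empty near that component. If $Q=1$, Allard's theorem shows that the blow-ups converge smoothly, so $V$ is the graph of some $u$. Its difference from the graph function $u^\Sigma$ of $\Sigma$ is $O(x^{m+1})$ by Lemma \ref{Decay}, and it solves a linear elliptic system. Hence
\begin{equation}\label{close}
|D^j(u-u^\Sigma)|\le C_jx^{m+1-j},\qquad\|u-E\psi\|_\cX\le C.
\end{equation}
Conversely, suppose that $V$ is a graph counted once. The push-forwards of its blow-ups under projection to the cylinder have density at most $1$, and they converge to a varifold of density $Q$. So $Q\le1$, and $Q=0$ is excluded by the first case. This proves (2).

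Apply Lemma \ref{Mult} to functions of $x$ alone that approximate the indicator function of $(\eps,r]$. This gives
\[
\mu(\{\eps<x\le r\})=\int_{\Sigma\cap\{\eps<x\le r\}}Q\,dA+O(r).
\]
On $\spt V$ we have $|\log x-\log(x\circ\pi)|\le d\le Cx^m$. Replacing $\eps$ by $\eps(1\pm C\eps^m)$ changes the volume of $\Sigma\cap\{x>\eps\}$ by $O(\eps)$. So there is a constant $c_V$ with
\begin{equation}\label{compare}
\boxed{\ \|V\|(\{x>\eps\})=\int_{\Sigma\cap\{x>\eps\}}Q\,dA+c_V+O(\eps).\ }
\end{equation}
Proposition \ref{FPprop} with $F=QL$ now gives (3).\qed

\section{Proof of the Variational Formulae}\label{Variations}
Along a family, the masses in compact sets are bounded. So the estimates of \S\ref{Varifolds} are uniform in $t$. This includes \eqref{close}, since $t$ may vary along the blow-up sequence. Apply Lemma \ref{Mult} to one bump function far out on each component. It shows that the integer $Q$ is within $\frac14$ of a continuous function of $t$, so $Q$ is constant.

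\subsection{Multiplicity one}
By \eqref{close}, for small $\rho$ all the graph functions $u_t$ lie in the ball of Proposition \ref{IFT}. Their traces $f_t$ at $x=\rho$ are smooth in $(t,s)$, because $F$ is smooth. Thus \S\ref{Finite} applies, and
\[
\RV(V_t)=\|V_t\|(\{x>\rho\})+\mathcal F(\psi_t,f_t)
\]
is smooth in $t$. By stationarity, the derivative of the first term is the conormal flux through $\{x=\rho\}$, namely $-\rho^{-m}\int\langle P(s,\rho),\dot f\rangle\,ds$. It cancels the first term of \eqref{dF}. This proves Theorem \ref{ThmB}(1) with $\cN_V=\cN_u$, and also \eqref{All}.

For $m$ even and smooth boundaries, Lemma \ref{Expansion} reduces \eqref{All} to
\[
\frac d{dt}\RV(V_t)=-(m+1)\int G_t(u_{m+1},\dot\psi)\,ds.
\]
Let $\psi_0=0$. In Fermi coordinates, the fibre metric along $\gamma_t$ is $\langle\cdot,\cdot\rangle+O(t^2)$. Fibre vectors have components of size $O(t)$ tangent to $\gamma_t$. Also $J=1-t\langle H_\gamma,\dot\psi\rangle+O(t^2)$. Therefore
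\[
G_t=\big(1-t\langle H_\gamma,\dot\psi\rangle\big)\langle\cdot,\cdot\rangle+O(t^2),
\]
and \eqref{Even} follows.\qed

\subsection{Arbitrary multiplicity}
We no longer know that $V_t$ is a union of graphs. Instead we cut off along a function whose gradient is almost tangent to $V_t$.

Let $\zeta$ be the normal velocity of the model ends $\Sigma_t$. It is linear in $\dot\psi$. By \eqref{ubounds}, the normal field $\nu=x\zeta$ is $O(x^\alpha)$-close, after blow-up, to a bounded parallel normal field of the flat model. On the tube define
\[
\tau=\log(x\circ\pi),\qquad\hat\tau=\tau+\frac m2d^2,\qquad\lambda=\langle w,\nu\rangle=e^\tau\langle w,\zeta\rangle.
\]
On $\spt V$ we have
\begin{equation}\label{tau}
\begin{gathered}
|\nabla^S\tau|^2=1+O(x^\alpha+e),\qquad\Delta_S\tau=1-m+O(x^\alpha+e),\\
\Delta_S\lambda=m\lambda+O\big(x^\alpha(d+e)\big).
\end{gathered}
\end{equation}
The first line follows by comparison with the flat model. In that model, $\lambda\sinh(d)/d$ has Hessian equal to itself times $g$, so $\Delta_S\lambda=m\lambda+O(d^3+de^2)$. In general $\Delta_S\lambda$ vanishes at $(0,T_p\Sigma)$ by minimality, and it differs from the model function by $O(x^\alpha)$ in $C^1$. This gives the second line.

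Let $\chi_N(\tau)=\chi(\tau/N)$, where $\chi$ increases from $0$ to $1$ on $[-2,-1]$.

\medskip\noindent\textbf{Step 1: the Neumann datum.}
Let $\theta$ have compact support in $(-\infty,\log r)$ and put $f=e^{-\tau}\theta(\tau)$. Test stationarity with $f\nabla\lambda-\lambda\nabla f$. By \eqref{tau} and Lemma \ref{Mass},
\[
\int\langle w,\zeta\rangle\big((m+1)\theta'-\theta''\big)\,dV=O\big(r^\alpha\|\theta\|_{C^2}\big).
\]
Take $\theta=\chi_N-\chi_{N'}$ with $N<N'$. The integral of $|\langle w,\zeta\rangle|$ over each shell is bounded, so the $\theta''$ term is $O(1/N)$. Hence
\[
c(\dot\psi):=\lim_{N\to\infty}\int\chi_N'(\tau)\langle w,\zeta\rangle\,dV
\]
exists, uniformly in $t$. It is therefore continuous in $t$, and it is bounded and linear in $\dot\psi$. Define
\begin{equation}\label{NV}
\boxed{\ \cN_V(\phi):=\cN_{u^\Sigma}(Q\phi)+(m+1)\,c(\phi).\ }
\end{equation}

\medskip\noindent\textbf{Step 2: the gradient of $\hat\tau$ is almost tangent.}
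Here $\perp$ denotes projection to $S^\perp$. Put $\mathbf w=\nabla(d^2/2)$ and
\[
X=e^{-(m+1)\tau}\Big(\mathbf w-\frac{m-1}2\,d^2\,\nabla\tau\Big).
\]
The vector $\mathbf w$ is vertical and $\nabla\tau$ is horizontal. So $\langle\nabla^S\tau,\mathbf w\rangle=-\langle(\nabla\tau)^\perp,\mathbf w\rangle$ and $|(\nabla\tau)^\perp|\le(1+Cx^\alpha)e$. By \eqref{Hessd} and \eqref{tau},
\begin{align*}
e^{(m+1)\tau}\dv_SX&=e^2+2m\langle(\nabla\tau)^\perp,\mathbf w\rangle+m^2d^2+O\big(x^\alpha(d^2+e^2)\big)\\
&\ge|(\nabla\hat\tau)^\perp|^2-Cx^\alpha(d^2+e^2),
\end{align*}
where $e^2$ is the squared tilt. Cut $X$ off on one fixed shell and on one shell far out. By Lemma \ref{Mass}, each cutoff contributes $O(1)$ and the error term is integrable. Thus
\begin{equation}\label{Carleson}
\int_{\{x<x_1\}}x^{-m-1}|(\nabla\hat\tau)^\perp|^2\,dV\le C.
\end{equation}

\medskip\noindent\textbf{Step 3: differentiation.}
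Extend $\chi_N(\hat\tau)$ by $1$ away from the end. By stationarity,
\[
\frac d{dt}\int\chi_N(\hat\tau)\,dV_t=\int\chi_N'(\hat\tau)\big(\p_t\hat\tau+\langle(\nabla\hat\tau)^\perp,\dot F\rangle\big)\,dV_t.
\]
By hypothesis $|\dot F^\perp|\le C/x$. Also $\chi_N'=O(1/N)$ is supported on $O(N)$ shells, on each of which $\int x^{m-1}dV\le C$. By \eqref{Carleson} and Cauchy-Schwarz, the term containing $\dot F$ is $O(N^{-1/2})$.

At a fixed point of the tube, differentiating the distance to $\Sigma_t$ and the condition $w\perp T\Sigma_t$ gives
\[
\p_t(d^2/2)=-\langle w,\zeta\rangle,\qquad\p_t\pi=\zeta+\sum_i\langle w,\nabla^\perp_{E_i}\zeta\rangle E_i+O(d^2/x),
\]
where $\{E_i\}$ is an orthonormal basis of $T\Sigma_t$. Since $\zeta=\nu/x$, its normal derivative along $\nabla^\Sigma\log x$ is $-\zeta+O(x^{\alpha-1})$. Hence
\[
\p_t\hat\tau=(\zeta\log x)\circ\pi-(m+1)\langle w,\zeta\rangle+O(x^{\alpha-1}d).
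\]
The last term contributes $o(1)$ by Lemma \ref{Mass}. So does replacing $\chi_N'(\hat\tau)$ by $\chi_N'(\tau)$. The function $\zeta\log x$, the derivative of $\log x$ along $\zeta$, is $O(x^{\alpha-1})$ in $C^1$. Applying Lemma \ref{Mult} shell by shell, we may integrate it against $Q\,dA$ in place of $\mu$, with error $O(e^{-\alpha N})$.

Finally, the first variation formula on $\Sigma_t$ reads
\[
\frac d{dt}\int_{\Sigma_t}Q\chi_N\,dA=\int_{\Sigma_t}Q\chi_N'\,(\zeta\log x)\,dA+b(t),\qquad b(t)=\rho^{-m}\int Q\langle P^\Sigma,\dot u^\Sigma\rangle\big|_{x=\rho}\,ds.
\]
Combining these facts, uniformly in $t$,
\[
\frac d{dt}\Big(\int\chi_N(\hat\tau)\,dV_t-\int_{\Sigma_t}Q\chi_N\,dA\Big)\longrightarrow-b(t)-(m+1)c(\dot\psi).
\]
The bracket tends to $c_{V_t}$ by \eqref{compare}, since $\hat\tau=\log x+O(x^m)$. So $c_{V_t}$ is $C^1$ with this derivative. By \eqref{dF}, the renormalized volume of $Q\Sigma_t$ has derivative $b(t)-\cN_{u^\Sigma}(Q\dot\psi)$. Adding the two proves Theorem \ref{ThmB}(3).\qed

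\begin{remark}
Suppose that $\gamma$ is smooth and that $V$ is a sum of minimal graphs $u^1,\dots,u^Q$ near infinity. Then $c(\phi)=\sum_i\int G(u^i_{m+1}-u^\Sigma_{m+1},\phi)\,ds$, so $\cN_V=\sum_i\cN_{u^i}$.
\end{remark}

\section{Sharpness of the Boundary Regularity}\label{Sharp}
We prove Theorem \ref{ThmA}(4). Take $\alpha<(\beta-1)/3$, and let $\mathcal U$ be a small open ball in the closure of the smooth sections in $C^\beta$. By \eqref{compare}, it is enough to consider the volume $A_\psi(r)$ of the part of the model end in $\{x>r\}$.

Let $Tf(r)=f(2r)$ and $\mathcal D=\prod_{j=1}^{m-1}(T-2^{-j})$, which annihilates $r^{-1},\dots,r^{1-m}$. For a small $\kappa>0$ define
\[
\Phi_\eps(\psi)=\mathcal DA_\psi(\eps^{1+\kappa})-2\,\mathcal DA_\psi(\eps^{1-\kappa})+\mathcal DA_\psi(\eps^{1-3\kappa}).
\]
This combination also annihilates constants and $\log r$. So \eqref{Had} implies $\Phi_\eps(\psi)\to0$. Each $\Phi_\eps$ is continuous on $\mathcal U$. By Baire's theorem, it suffices to show that each closed set
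\[
\{\psi:|\Phi_\eps(\psi)|\le1\text{ for all }\eps\le1/j\}
\]
has empty interior. Suppose that a smooth $\psi$ is an interior point.

Choose a smooth section $\phi_0\ne0$ with small support, and a smooth function $\vartheta$ with $|d\vartheta|_{h_\psi}=1$ on that support. Put
\[
\phi=\eta\,\eps^\beta\cos(\vartheta/\eps)\,\phi_0.
\]
For a fixed small $\eta>0$, both $\psi+\phi$ and $\psi-\phi$ lie in the set for all small $\eps$. Also $\|\phi\|_{C^{1,\alpha}}=O(\eps^{\beta-1-\alpha})$. Consider the model ends of $\psi+t\phi$.

Let $\mathsf b(y)$ be the decaying solution of
\[
\mathsf b''-\frac my\mathsf b'-\mathsf b=0,\qquad\mathsf b(0)=1.
\]
It is a multiple of $y^{(m+1)/2}K_{(m+1)/2}(y)$, where $K_{(m+1)/2}$ is the modified Bessel function. In its expansion at $0$, the first term that is not an even power is a nonzero multiple of $y^{m+1}$ for $m$ even, and of $y^{m+1}\log y$ for $m$ odd.

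At $t=0$ we have $u\in C^{2,\alpha}$ up to the boundary, by the proof of Lemma \ref{Expansion}. So the linearization of \eqref{MSE} is $\mathcal L+O(x)D^2+O(1)D+O(1)$. Applied to $\mathsf b(x/\eps)\phi$ it gives $O(\eps^{\beta-1}e^{-x/2\eps})$ in $C^{0,\alpha}_0$, which has norm $O(\eps^{\beta-\alpha})$ in $\cY$. At $x=\rho$, both $\mathsf b(x/\eps)\phi$ and $\dot u=E\phi$ decay faster than any power of $\eps$. Hence
\[
\|\dot u-\mathsf b(x/\eps)\phi\|_\cX=O(\eps^{\beta-\alpha}).
\]
At $t=0$ we also have
\[
P=O(x),\qquad\dot P=G\dot u_x+O(x)(|\dot u|+|D\dot u|),\qquad\|\ddot u\|_\cX\le C\|\phi\|^2_{C^{1,\alpha}}.
\]
For $|t|\le1$, Proposition \ref{IFT} gives $|\p_t^3A_{\psi+t\phi}(r)|\le Cr^{1-m}\|\phi\|^3_{C^{1,\alpha}}$.

Differentiate \eqref{flux} in $t$ and put $q=-y^{-m}\mathsf b\mathsf b'$. Up to a term independent of $r$,
\begin{equation}\label{second}
(A_{\psi+\phi}+A_{\psi-\phi}-2A_\psi)(r)=\eps^{-m-1}\Big(\int G(\phi,\phi)\,ds\Big)\big(q(r/\eps)+o(1)\big).
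\end{equation}
Here $\int G(\phi,\phi)\,ds$ is comparable to $\eps^{2\beta}$. At $r=\eps$, the errors from $\langle\dot P,\dot u\rangle$, from $\langle P,\ddot u\rangle$ and from the third derivative contribute $O(\eps)$, $O(\eps^{1-\alpha})$ and $O(\eps^{\beta-1-3\alpha})$ to the $o(1)$. For $\eps^{1+\kappa}\le r\le2^m\eps^{1-3\kappa}$ they lose at most a factor $\eps^{-C\kappa}$. So \eqref{second} is uniform in that range if $\kappa$ is small.

The function $q$ decays exponentially at infinity. As $y\to0$, $\mathcal Dq(y)$ tends to a nonzero constant for $m$ even, and is asymptotic to a nonzero multiple of $\log y$ for $m$ odd. Therefore
\[
|\Phi_\eps(\psi+\phi)+\Phi_\eps(\psi-\phi)-2\Phi_\eps(\psi)|\ge\begin{cases}c\,\eps^{2\beta-m-1}&m\text{ even},\\ c\,|\log\eps|&m\text{ odd}.\end{cases}
\]
The right side is unbounded and the left side is at most $4$, a contradiction.\qed

\section{Codimension $1$ Case}\label{Codim1}
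\subsection{The second variation}
Let $m=n$ be even and let the boundaries be smooth. In \cite{MK} the variation is described by its $\bg$-normal speed $\dot\phi=\dot u\,\bg(\p_z,\overline\nu)$, where $z$ is the Fermi coordinate and $\overline\nu$ is the $\bg$-unit normal. We have $\bg(\p_z,\overline\nu)=(1+|du|^2_{\bg})^{-1/2}$. The first odd term of $|du|^2_{\bg}$ comes from $u_x^2$ and equals $4(n+1)u_2u_{n+1}x^{n+1}$. Hence
\[
\dot\phi_0=\dot\psi,\qquad\dot\phi_{n+1}=\dot u_{n+1}-2(n+1)u_2u_{n+1}\dot\psi.
\]
Setting $x=0$ in \eqref{MSE} gives $H_\gamma=2(n-1)u_2$. So \eqref{Even} becomes
\begin{equation}\label{hyp}
\boxed{\ \frac{d^2}{dt^2}\RV(Y_t)\Big|_{t=0}=-(n+1)\int_\gamma\Big(\dot\phi_0\dot\phi_{n+1}+\ddot\psi\,u_{n+1}+4u_2u_{n+1}\dot\phi_0^2\Big).\ }
\end{equation}
In \cite{MK} the coefficients of $\dot\phi_0\dot\phi_{n+1}$ and $u_2u_{n+1}\dot\phi_0^2$ are $1-n$ and $-8n$. One source of the difference is the identity $\p_t^2(x\circ F_t)=dx(\nabla_{\dot F}\dot F)+\nabla^2x(\dot F,\dot F)$, whose Hessian term is omitted there.

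\subsection{An example in $\HH^3$}
Let $\gamma_t$ be the curve $r=1+t\cos2\theta$. The unit hemisphere is nondegenerate, so the boundary map of \cite{AM} is a local diffeomorphism there. Thus, for small $t$, the curves $\gamma_t$ bound a smooth family of minimal disks $Y_t$.

On the hemisphere, the Jacobi equation is $\dv_{S^2}(x^{-2}\nabla\dot\phi)=0$. Its bounded solution with boundary value $\cos2\theta$ is
\[
\dot\phi=\Big(1-\frac{2x^2}{1+x}\Big)\cos2\theta,\qquad\text{so that}\qquad\dot\phi_3=2\cos2\theta.
\]
Since $u_3=0$ at $t=0$, \eqref{hyp} gives the second variation $-6\pi$. The formula of \cite{MK} gives $-2\pi$.

Now take $u_2$ and $u_3$ over the cylinder on $\gamma_t$, with outward normal $N$ and position vector $y$. Up to $O(t^2)$,
\[
u_2=-\tfrac12(1+3t\cos2\theta),\qquad u_3=2t\cos2\theta,\qquad\langle y,N\rangle=1+t\cos2\theta.
\]
Dilations preserve $\RV$, so \eqref{Even} gives $\int_{\gamma_t}u_3\langle y,N\rangle=0$ exactly. Therefore
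\[
\boxed{\ \int_{\gamma_t}u_2u_3=\int_{\gamma_t}\Big(u_2+\tfrac12\langle y,N\rangle\Big)u_3=-2\pi t^2+O(t^3).\ }
\]
Thus $u_2$ and $u_3$ are not $L^2$-orthogonal for small $t\ne0$.

\end{document}
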